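\documentclass[11pt]{article}
\usepackage{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb,enumerate,cite,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\N}{\mathbb{Z}^+}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\doa}{\operatorname{doa}}
\newcommand{\pt}[1]{\langle #1\rangle}

\title{Accessibility of linear recurrence sequences is undecidable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\section{Introduction}

Fix a set $D$ of positive integers. An increasing sequence of integers whose consecutive differences all lie in $D$ is a \emph{$D$-diffsequence}. We say that $D$ is \emph{$r$-accessible} if no $r$-coloring of $\N$ bounds the lengths of the monochromatic $D$-diffsequences. The supremum of such $r$ is the \emph{degree of accessibility} $\doa(D)$.

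These notions are due to Landman and Robertson \cite{LR}, who proved that the set $F$ of Fibonacci numbers is 2-accessible and asked for $\doa(F)$. Ardal, Gunderson, Jungi\'c, Landman and Williamson \cite{Ardal} obtained $\doa(F)\le 5$. Wesley \cite{Wesley1} lowered this to 3, a bound reproved by Quester \cite{Quester}, and has recently shown that $\doa(F)=2$ \cite{Wesley2}. The Lucas and Perrin numbers are considered in \cite{Wesley1}, and \cite{Wesley2} proposes to develop the method used for $F$ so that it handles other linear recurrences.

The upper bounds in \cite{Wesley1,Quester,Wesley2} come from rotations of the circle. The basic observation, used by Clifton \cite{Clifton} and Quester \cite{Quester}, is that if the fractional part of $\alpha d$ lies in $[\delta,1-\frac1r]$ for some $\delta>0$ and all $d\in D$, then cutting the circle into $r$ equal arcs shows that $D$ is not $r$-accessible. Wesley's 3-coloring uses a finer partition, and its correctness reduces to checking that three finite directed graphs are acyclic. The lower bound $\doa(F)\ge 2$ also has a finite reason, namely that the difference of consecutive Fibonacci numbers is again one. One might therefore hope that the degree of accessibility of any linear recurrence can be found by searching for certificates of these two kinds, or of some more elaborate kind.

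We show that this is impossible. By a \emph{linear recurrence set} we mean the set of positive terms of a sequence satisfying $s_{n+\ell}=c_1s_{n+\ell-1}+\dots+c_\ell s_n$. It is specified by the integers $c_1,\dots,c_\ell,s_1,\dots,s_\ell$. In the sequences we construct, every term is positive.

\begin{theorem}\label{MainThm}
For every $r\ge2$, the problem of deciding whether a given linear recurrence set is $r$-accessible is $\Pi^0_2$-complete. In particular, no algorithm computes the degree of accessibility of linear recurrence sets.
\end{theorem}

A $\Pi^0_2$-complete set is not recursively enumerable, and neither is its complement. So no sound system of finite certificates covers all the $r$-accessible linear recurrence sets, and none covers all those that are not $r$-accessible. For example, if ZFC is arithmetically sound, there is a linear recurrence set that, like $F$, is not 3-accessible, but for which ZFC cannot prove this. Undecidability persists when the recurrence is fixed and only one element of the set varies.

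\begin{theorem}\label{FixedThm}
For every $r\ge 2$ there is a linear recurrence set $D$ such that no algorithm decides, given $d\in\N$, whether $D\cup\{d\}$ is $r$-accessible.
\end{theorem}

We know of no earlier undecidability result for diffsequences. For related results, see \cite{KNO} on first-order theories built from linear recurrences and \cite{GT} on translational tilings. Our source of hardness is the generalized Collatz iteration of Conway \cite{Conway72,Conway87}, whose exact complexity was found by Kurtz and Simon \cite{KS} and by Endrullis, Grabmayer and Hendriks \cite{EGH}. We store the behavior of such an iteration in the digits of a rotation number. The main work is to build a set for which \emph{every} 2-coloring without long monochromatic diffsequences is close enough to a rotation that these digits can be read back. They are read as winding numbers, a tool familiar from proper 3-colorings and applied to abelian Cayley graphs by Krebs and Sankar \cite{KrebsSankar}.

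\section{Proof of Theorems \ref{MainThm} and \ref{FixedThm}}\label{SectionMain}

Throughout, $m=633=3\cdot 211$ and $M=10^8$. Note that $800$ divides $M$. We write $z\in I\pmod{800}$ to mean $z\in I+800\Z$. An interval is a set of integers or of reals according to context.

We begin by reducing to two colors.

\begin{lemma}\label{LemmaRaise}
Let $D'=(r+1)D\cup\{1+(r+1)t:t\ge0\}$. Then $D'$ is $(r+1)$-accessible if and only if $D$ is $r$-accessible.
\end{lemma}

\begin{proof}
Suppose $D$ is $r$-accessible, and take an $(r+1)$-coloring of $\N$. If the first color occurs infinitely often in every residue class modulo $r+1$, then it contains an infinite diffsequence with all differences congruent to 1 modulo $r+1$. Otherwise some class eventually uses only $r$ colors, and so contains arbitrarily long monochromatic $(r+1)D$-diffsequences.

Conversely, suppose $\chi:\N\to[1,r]$ has no monochromatic $k$-term $D$-diffsequence. For $y\ge 0$ and $0\le s\le r$, give $(r+1)y+s$ the color $s+\chi(y+1)$ modulo $r+1$. Each color misses one residue class, so a monochromatic $D'$-diffsequence has fewer than $r$ differences congruent to 1 modulo $r+1$. They cut it into at most $r$ pieces, each with fewer than $k$ terms.
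\end{proof}

Given a set $U$ of nonnegative integers and a nonempty set $O\subseteq\N$, define
\begin{multline*}
D(U,O)=\{3,11\}\cup\{9+mu:u\in U\}\cup\{mo-11:o\in O\}\\
\cup\{mt-6e:t\ge1,\ 1\le e\le100\}.
\end{multline*}
For integers $i,j,y$, write $\pt{i,j,y}=-11i+3j+my$. Adding an element of $D(U,O)$ is called a \emph{step}, and the steps act as follows.
\[
\begin{array}{c|c|c}
\text{element}&\text{image of }\pt{i,j,y}&\text{name}\\ \hline
3&\pt{i,j+1,y}&\text{short}\\
9+mu&\pt{i,j+3,y+u}&\text{short}\\
11&\pt{i-1,j,y}&\text{down}\\
mo-11&\pt{i+1,j,y+o}&\text{up}\\
mt-6e&\pt{i,j-2e,y+t}&\text{long}
\end{array}
\]
The \emph{cell} $(i,j)$ is the residue class $\{\pt{i,j,y}:y\in\Z\}$ modulo $m$. \emph{Level} $i$ is the union of the 211 distinct cells $(i,j)$, which is the class of $i$ modulo 3. We describe a coloring $\chi:\Z\to\Z_2$ by the sets
\[
P_{i,j}=\{y\in\Z:\chi(\pt{i,j,y})\equiv i+j+1\pmod 2\}.
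\]
Since $\pt{i+3,j+11,y}=\pt{i,j,y}$ and $\pt{i,j+211,y}=\pt{i,j,y+1}$, we have
\begin{equation}\label{EqSym}
P_{i+3,j+11}=P_{i,j},\qquad y\in P_{i,j+211}\iff y+1\notin P_{i,j}.
\end{equation}
Short, up and down steps change the parity of $i+j$. Such a step from $\pt{i,j,y}$ to $\pt{i',j',y'}$ is therefore monochromatic if and only if exactly one of $y\in P_{i,j}$ and $y'\in P_{i',j'}$ holds.

The next lemma builds a good coloring from a rotation.

\begin{lemma}\label{LemmaColor}
Suppose there are a homomorphism $\omega:\Z\to\R/800\Z$ and a number $\delta>0$ with $\omega(U)\subseteq[0,100.25]$ and $\omega(O)\subseteq[\delta,249.25]$. Then $D(U,O)$ is not 2-accessible.
\end{lemma}

\begin{proof}
For $0\le t\le3$ let $J_t$ be the arc $[0,\,249.5+100.25t)$ in $\R/800\Z$. Each $J_t$ and its complement have length greater than $249.25$, and $J_t+\omega(U)\subseteq J_{t+1}$ for $t\le 2$.

Every integer is uniquely of the form $\pt{i,j,y}$ with $|i|\le1$ and $|j|\le105$. Define $\chi$ by prescribing $P_{i,j}$ in this range. Put $P_{i,j}=\emptyset$ for $j\le-6$ and $P_{i,j}=\Z$ for $j\ge6$. For $|j|\le5$ put
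\[
P_{-1,j}=\Z,\qquad P_{0,j}=\omega^{-1}\big(J_{\lfloor (j+5)/3\rfloor}\big),\qquad P_{1,j}=\emptyset.
\]
By \eqref{EqSym}, these formulas remain valid for $|j|\le205$. Hence for $|i|\le 1$ and $|j|\le105$,
\begin{equation}\label{EqBuilt}
P_{i,j}\subseteq P_{i,j+1},\qquad P_{i,j}+U\subseteq P_{i,j+3},\qquad P_{2,j}=P_{1,j},\qquad P_{-2,j}=P_{-1,j}.
\end{equation}

For $x=\pt{i,j,y}$ with $|i|\le1$ and $|j|\le105$, let $p=1$ if $y\in P_{i,j}$ and $p=0$ otherwise, and set
\[
\Phi(x)=j+211(1-p-i).
\]
Then $\Phi(x)\equiv\chi(x)+1\pmod 2$ and $\Phi(x)+211i\in[-5,216]$. We examine the change in $\Phi$ along a monochromatic step starting at $x$.

Along a long step, the change is even and congruent to $-2e$ modulo 211, so it is congruent to $-2e$ modulo 422. It has absolute value at most 221, and $422-2e\ge222$, so it equals $-2e$.

A monochromatic short step must go from $p=0$ to $p=1$, by \eqref{EqBuilt}. Then $j\le5$, and $\Phi$ decreases by 210 or 208.

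By \eqref{EqBuilt}, no up or down step between levels 1 and 2, or between levels $-1$ and $-2$, is monochromatic. So a monochromatic up or down step has $|j|\le5$. It joins a point with $(i,p)=(-1,1)$ and one with $(i,p)=(0,0)$, or a point with $(i,p)=(0,1)$ and one with $(i,p)=(1,0)$. In both cases $j$, $p+i$ and $\Phi$ are unchanged.

Since $\Phi$ is bounded, it remains to bound the length of a monochromatic run of up and down steps. Such a run alternates between a cell $(0,j)$ and one other cell. Between successive visits to $(0,j)$, the coordinate $y$ increases by an element of $O$. At these visits $\omega(y)$ stays in one arc, which is some $J_t$ or its complement. An increment of at most $249.25$ cannot cross the complementary arc, so each return advances $\omega(y)$ by at least $\delta$ along its own arc. There are thus at most $800/\delta$ returns.
\end{proof}

We now prove a partial converse, in which the four arcs are replaced by four arbitrary sets. Call a sequence $y_1,y_2,\dots$ an \emph{$O$-chain} if all the differences $y_{t+1}-y_t$ and $y_{t+2}-y_t$ lie in $O$.

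\begin{lemma}\label{LemmaSets}
If $D(U,O)$ is not 2-accessible, then there are sets $A_0,A_1,A_2,A_3\subseteq\Z$ such that $A_t+U\subseteq A_{t+1}$ for $t=0,1,2$, and neither $A_3$ nor $\Z\setminus A_0$ contains arbitrarily long $O$-chains.
\end{lemma}

\begin{proof}
Write $D=D(U,O)$. Take a coloring $\chi_0:\N\to\Z_2$ whose monochromatic $D$-diffsequences have at most $k$ terms. As in the Gallai--Roy theorem, let $h_0(x)\in[1,k]$ be the greatest number of terms in one that ends at $x$. By compactness, the functions $x\mapsto(\chi_0,h_0)(x+mn)$ converge pointwise on $\Z$, along some sequence $n\to\infty$, to a pair $(\chi,h)$. We call $h$ the \emph{height}. If $\chi(x)=\chi(x')$, then
\begin{equation}\label{EqHeight}
h(x)<h(x')\quad\text{whenever } x'-x\in D \text{ or } x'-x\equiv-6e\!\!\pmod m\text{ for some } e\in[1,100].
\end{equation}
The first case is immediate. In the second, compare $x+mn$ with $x'+mn'$, where $n$ and $n'-n$ are large and $n,n'$ belong to the chosen sequence. The difference of these two points is in $D$.

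\medskip\noindent\emph{Step 1: the shape of one level.}
Call a cell \emph{pure} if it is monochromatic, that is, if $P_{i,j}\in\{\emptyset,\Z\}$. Fix $i$. For each color there are 100 cells $(i,j),(i,j+2),\dots,(i,j+198)$ that omit it. This is trivial if the color is absent from level $i$. Otherwise choose $j$ so that $(i,j+200)$ contains a highest point of that color on level $i$, and apply \eqref{EqHeight}. In particular, at most 11 cells on level $i$ are not pure.

We may shift the indices of either progression of cells by multiples of 211. So we can arrange that $P_{i,j}=\emptyset$ for $j=a-198,a-196,\dots,a$ and $P_{i,j}=\Z$ for $j=b,b+2,\dots,b+198$, where $b\equiv a\pmod2$ and $a<b\le a+422$. The first progression recurs at $a+224,\dots,a+422$, so $b\le a+24$. Put $c_i=(a+b)/2$ and $g=(b-a)/2\in[1,12]$. Then $P_{i,c_i-s}=\emptyset$ and $P_{i,c_i+s}=\Z$ for $s=g,g+2,\dots,g+198$. By \eqref{EqSym}, the same holds with $13-g$ in place of $g$. These two numbers have opposite parity, so
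\begin{equation}\label{EqCenter}
P_{i,c_i-s}=\emptyset\quad\text{and}\quad P_{i,c_i+s}=\Z\qquad(12\le s\le199).
\end{equation}

The cells $(i,c_i+105)$ and $(i,c_i+106)$ are pure and of opposite colors. Choose one point in each, and call these the \emph{pivots} of level $i$. We are free to change $c_i$ by multiples of 422. By \eqref{EqSym}, we may take $c_{i+3}\equiv c_i+11\pmod{422}$ and use the same pivots for levels $i$ and $i+3$.

Let $x=\pt{i,j,y}$ with $|j-c_i|\le90$, and let $x^*$ be the pivot of level $i$ with the same color as $x$. We claim that
\begin{equation}\label{EqPivot}
h(x)>h(x^*)\text{ if }y\in P_{i,j},\qquad h(x)<h(x^*)\text{ if }y\notin P_{i,j}.
\end{equation}
Let $j^*\in\{c_i+105,c_i+106\}$ index the cell of $x^*$. Both $j^*-j$ and $j-(j^*-211)$ lie in $[15,196]$. The first is even if $y\in P_{i,j}$, and the second is even otherwise. So \eqref{EqPivot} follows from \eqref{EqHeight}. Consequently,
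\begin{equation}\label{EqNested}
P_{i,j}\subseteq P_{i,j+1}\quad\text{and}\quad P_{i,j}+U\subseteq P_{i,j+3}\qquad(|j-c_i|\le87),
\end{equation}
since a failure of either inclusion would give a monochromatic short step from a point higher than the pivot to a point lower than it.

\medskip\noindent\emph{Step 2: comparing levels.}
We cannot have $\{P_{i,j},P_{i+1,j}\}=\{\emptyset,\Z\}$. The two cells would be pure and of the same color, and alternating up and down steps would increase the height forever. Normalize $c_{i+1}$ so that $|c_{i+1}-c_i|\le211$. If $|c_{i+1}-c_i|\ge24$, then \eqref{EqCenter} produces this forbidden situation at $j=\min(c_i,c_{i+1})+12$. Hence $|c_{i+1}-c_i|\le23$.

Let $\mu_i$ be the height of the pivot of color 0 on level $i$. Since $\mu_{i+3}=\mu_i$, there is an $i$ with $\mu_{i+2}\le\mu_{i+1}$. Fix this $i$, and write $c=c_i$ and $P_j=P_{i,j}$. We may assume that $c_{i+1}$ and $c_{i+2}$ are within 46 of $c$.

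\medskip\noindent\emph{Step 3: if $|j-c|\le44$ and $i+j$ is even, then every $O$-chain in $P_j\setminus P_{j-11}$ has at most $k+1$ terms.}
By \eqref{EqPivot}, the points of color 0 in the cell $(i+1,j)$ have height greater than $\mu_{i+1}$, while those in $(i+2,j)$ have height less than $\mu_{i+2}$. So every up step from $(i+1,j)$ to $(i+2,j)$ has an endpoint of color 1.

Let $y_1,\dots,y_N$ be an $O$-chain in $P_j\setminus P_{j-11}$, and put $x^s_t=\pt{i+s,j,y_t}$. All the points $x^0_t$ have color 1. So do all the points $x^3_t$, because $P_{i+3,j}=P_{j-11}$. For $t<N$, let $v_t=x^1_t$ if this point has color 1, and let $v_t=x^2_{t+1}$ otherwise. By the previous paragraph, $v_t$ has color 1 in either case. For $t\le N-2$, one of
\[
x^1_t\to x^0_t\to x^1_{t+1},\qquad x^1_t\to x^2_{t+2},\qquad x^2_{t+1}\to x^1_{t+1},\qquad x^2_{t+1}\to x^3_{t+2}\to x^2_{t+2}
\]
leads from $v_t$ to $v_{t+1}$ by up and down steps through points of color 1. Thus $h(v_1)<\dots<h(v_{N-1})$, and $N\le k+1$.

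\medskip\noindent\emph{Step 4: the four sets.}
Let $\ell$ be the largest integer with $\ell\le c$ and $P_\ell=\emptyset$. By \eqref{EqCenter}, $\ell\ge c-12$. We claim that $P_{\ell+12}=\Z$. If $\ell=c$, this is \eqref{EqCenter}. Otherwise $P_{\ell+1}\subseteq\dots\subseteq P_{\ell+12}$ are all nonempty, and at least one of these twelve cells is pure, which proves the claim.

Choose $j\in\{\ell+10,\ell+11\}$ with $i+j$ even. By \eqref{EqNested}, $P_{j-11}=\emptyset$ and $P_{j+2}=\Z$. Applying Step 3 to $j$ and to $j+2$ bounds the $O$-chains in $P_j$ and in $\Z\setminus P_{j-9}$. By \eqref{EqNested} again, the sets $A_t=P_{j-9+3t}$ are as required.
\end{proof}

We next choose $U$ and $O$ to simulate a computation. A \emph{Fractran program} $\Gamma$ is a finite list of positive fractions. For $n\in\N$, let $T(n)=fn$, where $f$ is the first fraction in the list for which $fn$ is an integer. If there is none, $T(n)$ is undefined. The program \emph{halts on $n$} if some iterate of $T$ is undefined at $n$, and \emph{runs forever on $n$} otherwise. We use two known facts.
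\begin{enumerate}[(F1)]
\item Deciding whether a given Fractran program halts on every $n\in\N$ is $\Pi^0_2$-complete \cite[Section 2]{EGH}.
\item There is a Fractran program for which the set of inputs on which it halts is undecidable \cite{Conway87}.
\end{enumerate}
Let $Q$ be the product of the denominators in $\Gamma$. Whether $T(n)$ is defined, and which fraction is used, depend only on $n$ modulo $Q$. So if $\Gamma$ runs forever on $n$, it also runs forever on $n(1+Qt)$ for every $t\ge0$.

Let $q_1<q_2<\cdots$ list the numbers $sM^n$ with $1\le s\le8$ and $n\ge1$. Let $E$ be the set of integers $e$ with $|e|\le1700$ and $e\in[1,249]\pmod{800}$. Given $\Gamma$ and a finite set $S\subseteq\N$, we take from now on
\begin{align*}
O={}&\{q_{t+s}-q_t:t\ge1,\ s=1,2\}\cup\{8(M^{n+s}-M^n)+e:n\ge1,\ s=1,2,\ e\in E\},\\[2pt]
U={}&\{0,100\}\cup\{M^n:n\ge1\}\cup\{8M^n+e:n\ge1,\ 0\le e\le100\}\\
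&\cup\{4M^n:T(n)\text{ undefined}\}\cup\{4M^n+4M^{T(n)}:T(n)\text{ defined}\}\\
&\cup\{4M^n+400:n\in S\}.
\end{align*}
For this choice, the sets of Lemma \ref{LemmaSets} determine a function $\theta$ that imitates the rotation $\omega$ of Lemma \ref{LemmaColor}.

\begin{lemma}\label{LemmaTheta}
Let $A_0,\dots,A_3$ be as in Lemma \ref{LemmaSets}. There are functions $\theta:\Z\to\Z$ and $\lambda:U\to\Z$ such that, for all $y\in\Z$:
\begin{enumerate}[(a)]
\item $\theta(y+v)-\theta(y)\in[v-4,v+4]\pmod{800}$ whenever $|v|\le700$;
\item $\theta(y+u)-\theta(y)-800\lambda(u)\in[-4,104]$ for all $u\in U$;
\item if $\theta(y)\in[0,347]\pmod{800}$, then $y\in A_3$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $W(y)=[y-800,y+800]$. We first show that each of the sets $W(y)\cap A_2$ and $W(y)\setminus A_1$ misses 348 cyclically consecutive residues modulo 800.

Suppose one of them, $Y$, does not. Put $X=Y+[0,100]$ in the first case and $X=Y-[0,100]$ in the second. Then $X$ has diameter at most 1700. List the residues of $X$ in cyclic order. The gaps between successive residues are at most $348-100=248$, and of any two successive gaps one equals 1. Going around the circle repeatedly gives a sequence $(z_n)_{n\in\Z}$ in $X$ with $z_{n+1}-z_n\in E$ and $z_{n+2}-z_n\in E$ for all $n$.

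In the first case, the numbers $z_n+8M^n$ for $n\ge1$ form an infinite $O$-chain in $A_2+U\subseteq A_3$. In the second case, each number $z_{-n}-8M^n$ lies in $Y-U$, and hence outside $A_0$. Taking $n=N,N-1,\dots,1$ gives an $O$-chain of arbitrary length $N$ in $\Z\setminus A_0$. Both cases contradict the choice of the $A_t$.

We can therefore choose residues $a(y)$ and $b(y)$ modulo 800 such that, for $z\in W(y)$,
\[
z-a(y)\in[0,347]\ \Longrightarrow\ z\in A_1,\qquad z\in A_2\ \Longrightarrow\ z-b(y)\in[0,451].
\]
Here and in the next two displays, all relations are modulo 800. If $u\in U$ and $|y+u-y'|\le800$, then $(W(y)+u)\cap W(y')$ contains every residue. Since $A_1+U\subseteq A_2$, the arc $a(y)+u+[0,347]$ lies inside the arc $b(y')+[0,451]$. That is,
\begin{equation}\label{EqArc}
a(y)+u-b(y')\in[0,104]\qquad(u\in U,\ |y+u-y'|\le800).
\end{equation}
Using both $u=0$ and $u=100$ gives
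\begin{equation}\label{EqClose}
a(y)-b(y')\in[0,4]\qquad(|y-y'|\le700).
\end{equation}

Let $\theta(y)\equiv y-a(y)\pmod{800}$. Then (a) follows from \eqref{EqClose}, by comparing both $a(y)$ and $a(y+v)$ with $b(y)$. Also (c) holds, because $0\in U$ gives $A_1\subseteq A_3$. For $u\in U$, \eqref{EqArc} and \eqref{EqClose} give
\[
\theta(y+u)-\theta(y)\equiv\big(a(y)+u-b(y+u)\big)-\big(a(y+u)-b(y+u)\big)\in[-4,104]\pmod{800}.
\]
By (a), we may choose the integer representatives so that $\theta(y+1)-\theta(y)\in[-3,5]$ for all $y$. Then $\theta(y+u)-\theta(y)$ changes by at most 8 when $y$ increases by 1. It therefore remains in a single translate of $[-4,104]$ by a multiple of 800, which is (b).
\end{proof}

\begin{lemma}\label{LemmaEncode}
The set $D(U,O)$ fails to be 2-accessible if and only if $\Gamma$ runs forever on at least one input and on every input in $S$.
\end{lemma}

\begin{proof}
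Suppose first that the condition on $\Gamma$ holds. Let $w_n=1$ if $\Gamma$ runs forever on $n$, and $w_n=0$ otherwise. For $n\ge0$ put
\[
\tau_n=100\sum_{l>n}w_lM^{n-l}.
\]
The set $\{l:w_l=1\}$ contains an infinite arithmetic progression, so there is an $\eta>0$ with $\eta\le\tau_n<2\cdot10^{-6}$ for all $n$. Define $\omega(y)=(1+\tau_0)y$ modulo 800, and let $\xi_n=100w_n+\tau_n$ for $n\ge 1$. Since 800 divides $M$, we have
\[
\omega(M^n)=\xi_n,\qquad \omega(8M^n)=8\tau_n,\qquad \tau_n=\xi_{n+1}/M.
\]
We have $w_n=0$ if $T(n)$ is undefined, $w_n=w_{T(n)}$ if it is defined, and $w_n=1$ if $n\in S$. So $\omega$ maps the last three families in the definition of $U$ into $[0,0.01]$. It maps the first three into $[0,100.01]$.

Each difference $q_{t+1}-q_t$ equals $M^n$ or $M^{n+1}-8M^n$ for some $n$. Its image is $\xi_n$ or $(1-8/M)\xi_{n+1}$, and so lies in $[\eta/2,101]$. Hence $\omega(q_{t+2}-q_t)\in[\eta,202]$. The remaining elements of $O$ are mapped into $[0.99,249.01]$. By Lemma \ref{LemmaColor}, $D(U,O)$ is not 2-accessible.

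Conversely, suppose $D(U,O)$ is not 2-accessible, and apply Lemmas \ref{LemmaSets} and \ref{LemmaTheta}. For $n\ge1$ define
\[
w_n=\lambda(8M^n)-8\lambda(M^n).
\]
Fix $y$, and for $1\le s\le8$ put $\varepsilon_s=\theta(y+sM^n)-\theta(y+(s-1)M^n)-800\lambda(M^n)$. By (b),
\[
\varepsilon_s\in[-4,104],\qquad \varepsilon_1+\dots+\varepsilon_8-800w_n\in[-4,104].
\]
The sum $\varepsilon_1+\dots+\varepsilon_8$ lies in $[-32,832]$, so $w_n\in\{0,1\}$. If $w_n=0$, the sum is at most 104, so all its partial sums lie in $[-32,136]$. If $w_n=1$, the sum is at least 796, so $\varepsilon_1+\dots+\varepsilon_4\in[380,416]$. Thus, for every $y$,
\begin{align}
w_n=0&\ \Longrightarrow\ \theta(y+sM^n)-\theta(y)\in[-32,136]\pmod{800}\quad\text{for }1\le s\le8,\label{EqZero}\\
w_n=1&\ \Longrightarrow\ \theta(y+4M^n)-\theta(y)\in[380,416]\pmod{800}.\label{EqOne}
\end{align}

If $T(n)$ is undefined, then $4M^n\in U$, so (b) and \eqref{EqOne} force $w_n=0$. If $T(n)$ is defined and $w_{T(n)}=0$, then again $w_n=0$. Otherwise, by \eqref{EqZero} and \eqref{EqOne}, translation by $4M^n+4M^{T(n)}\in U$ would change $\theta$ by an amount in $[348,552]$ modulo 800, contrary to (b). By induction on the running time, $w_n=0$ whenever $\Gamma$ halts on $n$.

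If $n\in S$, then $w_n=1$. Otherwise, by (a) and \eqref{EqZero}, translation by $4M^n+400\in U$ would change $\theta$ by an amount in $[364,540]$ modulo 800, contrary to (b). So $\Gamma$ runs forever on every input in $S$.

Finally, suppose $\Gamma$ halts on every input, so that $w_n=0$ for all $n$. By (a), there is a $y$ with $\theta(y)\in[32,211]\pmod{800}$. By \eqref{EqZero} and (c), $y+q_t\in A_3$ for all $t\ge1$. This is an infinite $O$-chain in $A_3$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorems \ref{MainThm} and \ref{FixedThm}]
We first check that $D(U,O)$ is a linear recurrence set. Write $n=Qt+\rho$ with $1\le\rho\le Q$ and $t\ge0$. For fixed $\rho$, either $T(n)$ is undefined for all $t$, or $T(n)=fQt+f\rho$ for all $t$, where $fQ$ and $f\rho$ are positive integers. Hence $D(U,O)$ is a finite union of ranges of sequences
\[
t\longmapsto \gamma+\gamma't+\sum_l\gamma_lB_l^{\,t}\qquad(t\ge0),
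\]
where the sum is finite, the coefficients are integers, and each $B_l$ is a power of $M$. Say there are $N$ such sequences. They all satisfy the recurrence with characteristic polynomial $G(X)=(X-1)^2\prod_B(X-B)$, where $B$ runs over the bases that occur. Interleaving them gives one sequence satisfying the recurrence with characteristic polynomial $G(X^N)$. This recurrence and its initial values can be computed from $\Gamma$ and $S$. The operation $D\mapsto D'$ of Lemma \ref{LemmaRaise} preserves finite unions of this form.

Take $S=\emptyset$. By Lemma \ref{LemmaEncode}, $D(U,O)$ is 2-accessible if and only if $\Gamma$ halts on every input. By (F1) and $r-2$ applications of Lemma \ref{LemmaRaise}, $r$-accessibility is $\Pi^0_2$-hard. It also lies in $\Pi^0_2$. Indeed, by compactness, a linear recurrence set is $r$-accessible if and only if for every $k$ there is an $L$ with the following decidable property: every $r$-coloring of $[1,L]$ contains a monochromatic increasing $k$-term sequence whose consecutive differences are among the first $L$ terms of the recurrence. This proves Theorem \ref{MainThm}.

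Now fix a program $\Gamma$ as in (F2), and let $D$ be the set $D(U,O)$ for $S=\emptyset$. Taking $S=\{n\}$ instead adds the single element $d=9+m(4M^n+400)$. By Lemma \ref{LemmaEncode}, $D\cup\{d\}$ is 2-accessible if and only if $\Gamma$ halts on $n$. This proves Theorem \ref{FixedThm} for $r=2$. In the notation of Lemma \ref{LemmaRaise} we have $(D\cup\{d\})'=D'\cup\{(r+1)d\}$, so the general case follows by induction on $r$.
\end{proof}

\section{Discussion}\label{SectionDiscussion}

We close with an informal account of how $D(U,O)$ was designed. Diffsequences give weak constraints on a coloring, because any finite set of differences can be handled with two colors by allowing longer diffsequences. The long steps overcome this. They compare the heights of points arbitrarily far apart, and so forbid certain monochromatic pairs outright. They force the cells on each level to alternate in color, except at a seam that must exist because 211 is odd. The identity $\pt{i+3,j+11,y}=\pt{i,j,y}$ makes the seams drift by 11 over three levels, which is more than a coloring by pure cells can accommodate. The impure cells carry the rotation, and the numbers $4M^n+4M^{T(n)}$ tie its $n$th digit to its $T(n)$th. We have not tried to minimize the constants.

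Theorem \ref{MainThm} has a quantitative consequence. Wesley's coloring bounds the length of monochromatic $F$-diffsequences by 19. For a general linear recurrence set that is not $r$-accessible, no computable function of the recurrence bounds the best such length. If one did, then $r$-accessibility would be recursively enumerable. The theorem also shows that every $\Pi^0_2$ statement, such as the twin prime conjecture or the Collatz conjecture, is equivalent to the 3-accessibility of an explicit linear recurrence set.

Our sequences have large order and are obtained by interleaving, so they are not monotone. Their ranges also contain infinite arithmetic progressions, which are essential to \eqref{EqHeight}. The theorems therefore leave room for an algorithm on a narrower class, and they do not determine the degree of accessibility of any particular classical sequence. The following class contains the Fibonacci, Lucas, Pell and Perrin numbers.

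\begin{problem}
Is $\doa(D)$ computable when $D$ is a linear recurrence set whose characteristic polynomial is the minimal polynomial of a Pisot number?
\end{problem}

\section*{AI declaration}
The results and text of this note were produced by an AI system. The proofs do not rely on computer calculation.

\end{document}
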